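\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\heading}[1]{\par\bigskip\noindent\textbf{#1:}\par\nopagebreak\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\Fp}{\overline{\mathbf F}_p}
\newcommand{\Qp}{\overline{\mathbf Q}_p}

\begin{document}

\title{Simple modules of the affine Hecke algebra of type $A_2$\\ in characteristic $p$, from two idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
The Iwahori--Hecke algebra of $GL_3$ over a non-archimedean local field depends only on the order $q$ of the residue field, a power of a prime $p$. Ollivier ([Oll1], see also [Oll2]) showed that its simple modules over $\Fp$ form thirteen explicit families, and that all of them lift to simple modules over $\Qp$. Her proof uses the integral Bernstein theory of [Vig], the composition series of nine kinds of reduced standard module and, for the lifting, the results of [Rog] in characteristic zero. For a general reductive group, Abe [Abe] has since reduced the classification to the supersingular case by parabolic induction and intertwining operators, and He and Nie [HN] have studied these modules through the cocenter.

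We prove both parts of Ollivier's theorem (Theorem 1) from the defining relations, with linear algebra and the Nullstellensatz. Outside one family of characters, one of two explicit idempotents cuts out a line in each simple module, and three scalars read on that line determine the module. It then suffices to exhibit a liftable simple module for each possible triple. We need neither the Bernstein presentation, nor the description of the centre, nor any composition series, nor the classification in characteristic zero.

The passage from a simple module to its image under an idempotent is classical ([Gre] 6.2; see [GMS] for semigroups), and we reprove the case we use. Our division into types is a counterpart at $q=0$ of the cell filtration ([KX], [GM]). The modules of type $\pi$ belong to the affine Temperley--Lieb quotient (compare [GL]), and the commutativity in type $e$ is an analogue of that given by the mod $p$ Satake isomorphism [Her]. The matrices of our lattices of rank $6$ are of the form found in [Oll1], up to a change of basis; we check their relations directly.\par}

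\bigskip

Write $k=\Fp$, and let $O$ be the valuation ring of $\Qp$ and $\mathfrak m$ its maximal ideal. Thus $O/\mathfrak m=k$ and $0\neq q\in\mathfrak m$. All modules are left modules.

\begin{definition}
For a commutative ring $R$, the $R$-algebra $H_R$ has generators $S$, $T^{\pm1}$ and relations
$$(S+1)(S-q)=0,\qquad T^3S=ST^3,\qquad SS_-S=S_-SS_-,$$
where for any element $x$ we write $x_+=TxT^{-1}$ and $x_-=T^{-1}xT$.
\end{definition}

\noindent This is the algebra of [Oll1], with $S_1=S$ and $S_2=S_-$. Since $T^3$ is central, conjugation by $T$ permutes $S,S_+,S_-$ cyclically. The braid relation for one pair of these elements is therefore equivalent to the braid relation for any other pair.

\heading{Presentation by idempotents}

Let $C$ be either $q-S$ or $1+S$. In both cases, expanding shows that the quadratic and braid relations are together equivalent to
\begin{equation}\label{C}
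C^2=(1+q)C,\qquad CC_-C-qC=C_-CC_--qC_-.
\end{equation}
Hence $H_R$ has an involution $\iota$, that of Iwahori and Matsumoto, which fixes $T$ and exchanges $q-S$ with $1+S$. The twist of a module $M$ by $\iota$ is written $M^\iota$.

In $H_k$ we have $q=0$. Put
$$\pi=-S,\qquad e=\pi_+\pi_-\pi_+=\pi_-\pi_+\pi_-.$$
Then $\pi^2=\pi$ and $\iota(\pi)=1-\pi$. Also $\pi_\pm e=e\pi_\pm=e$, so $e^2=e$. The conjugates of $e$ are $e_\pm=\pi_\mp\pi\pi_\mp=\pi\pi_\mp\pi$, whence $\pi_\mp\pi e=e_\pm e$. Using $\pi T^{\pm1}=T^{\pm1}\pi_\mp$ and $T^{\pm1}\pi=\pi_\pm T^{\pm1}$, we get
\begin{gather}
\pi T^{\pm1}e=T^{\pm1}e,\qquad eT^{\pm1}\pi=eT^{\pm1},\label{one}\\
\pi T^{\pm1}\pi e=T^{\pm1}e_\pm e=T^{\pm2}eT^{\mp1}e,\label{two}\\
e\pi e=ee_\pm e=eT^{\pm1}eT^{\mp1}e.\label{three}
\end{gather}

\begin{prop}
Let $M$ be an $H_k$-module. Put $\varepsilon=e$ if $eM\neq0$, and $\varepsilon=\pi$ otherwise. The endomorphisms
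$$A=\varepsilon T,\qquad B=\varepsilon T^{-1},\qquad T^{\pm3}$$
of $\varepsilon M$ commute, and $AB=0$ if $\varepsilon=\pi$. If a subspace $X\subset\varepsilon M$ is stable under them, then $\varepsilon H_kX=X$.
\end{prop}

\begin{proof}
Suppose $\varepsilon=e$. By \eqref{three}, $AB=BA=e\pi e$. The space $Y=\sum_{i=-1}^{1}(T^iX+T^i\pi X)$ is stable under $T^{\pm1}$, and under $\pi$ by \eqref{one} and \eqref{two}. So $Y=H_kX$, and $eY=X$ by \eqref{one} and \eqref{three}.

Suppose $\varepsilon=\pi$. Then $AB$ and $BA$ are given by $\pi\pi_\pm\pi=e_\mp$, so both vanish. The space $Y=T^{-1}X+X+TX$ is stable under $T^{\pm1}$ and satisfies $\pi Y=X$. So $Y=H_kX$.
\end{proof}

\heading{Parameters of simple modules}

A simple $H_k$-module killed by $\pi$ is a simple $k[T^{\pm1}]$-module, hence a character. We say that any other simple module $M$ has \emph{type $e$} if $eM\neq0$, and \emph{type $\pi$} if $eM=0$.

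\begin{prop}
Let $M$ be simple of type $\varepsilon$. Then $\varepsilon M$ is a line. Call \emph{parameter} of $M$ the triple $(z,a,b)\in k^*\times k\times k$ of scalars by which $T^3,A,B$ act on this line. The type and the parameter determine $M$ up to isomorphism, and $ab=0$ in type $\pi$.
\end{prop}

\begin{proof}
If $X\neq0$ is as in Proposition 1, then $H_kX=M$ and so $X=\varepsilon M$. Thus $\varepsilon M$ is a simple module over the commutative algebra $k[A,B,T^{\pm3}]$. By the Nullstellensatz it is a line. In type $\pi$, we have $ab=0$ because $AB=0$.

Let $M'$ be simple with the same type and parameter. Write $\varepsilon M=km$ and $\varepsilon M'=km'$, and let $N$ be the submodule of $M\oplus M'$ generated by $(m,m')$. Proposition 1 gives $\varepsilon N=k(m,m')$. So $N$ contains neither summand, and therefore meets each in $0$. The projections of $N$ to $M$ and $M'$ are then injective and non-zero, hence isomorphisms.
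\end{proof}

\heading{Integral modules}

A \emph{lattice} is an $H_O$-module $L$ which is free of finite rank over $O$. Its \emph{reduction} is the $H_k$-module $L/\mathfrak mL$. The matrices of $S$ and $T^{\pm1}$ in a basis of $L$ have entries in the ring of integers of a finite extension of $\mathbf Q_p$. So $L\otimes_O\Qp$ is an integral module in the sense of [Oll1], with reduction $L/\mathfrak mL$.

\medskip

\noindent\textbf{Remark:} If $L/\mathfrak mL$ is simple, so is $L\otimes_O\Qp$. Indeed, a non-zero submodule contains, after scaling, a vector $m\in L\smallsetminus\mathfrak mL$. Choose $h_i\in H_O$ such that the $h_im$ reduce to a basis of $L/\mathfrak mL$. Their determinant is a unit, so they form a basis of $L$.

\begin{prop}
Let $z,y\in k^*$ and $a,b\in k$. The following formulas define $H_k$-modules, each of which is the reduction of a lattice.
\begin{itemize}
\item[(i)] $V(z,a,b)$ has basis $T^iu,\,T^iu'$ $(i=-1,0,1)$, with $T^3=z$ and
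$$\pi u=\pi u'=u',\quad \pi T^{\pm1}u=T^{\pm1}u,\quad \pi Tu'=bT^2u,\quad \pi T^{-1}u'=aT^{-2}u.$$
\item[(ii)] $U(z,a,b)$, for $ab=0$, has basis $T^{-1}u,\,u,\,Tu$, with $T^3=z$ and
$$\pi u=u,\qquad \pi Tu=au,\qquad \pi T^{-1}u=bu.$$
\item[(iii)] $U'(y,a,b)$, for $(a,b)=(0,-1/y)$ or $(-y,0)$, has basis $u,\,Tu$, with $T^2+yT+y^2=0$ and the same formulas for $\pi$ as in (ii).
\end{itemize}
\end{prop}

\begin{proof}
We construct the lattices, denoting scalars and their lifts by the same letters. Lift $z$ and $y$ to units, and let $T$ act as stated on the free $O$-module with the given basis. In each case $T^3$ is a scalar, equal to $y^3$ in (iii).

(i) Lift each of $a,b$ to a unit if it is non-zero, and to $\sqrt q$ if it is zero. For each of the three triples
$$(x,x',c)=(u,u',1),\quad (Tu',T^2u,b),\quad (T^{-1}u',T^{-2}u,a),$$
whose six vectors form a basis, put
$$Sx=-cx',\qquad Sx'=(q-1)x'-(q/c)x.$$
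Since $q/c\in\mathfrak m$, this has the required reduction. Each block has trace $q-1$ and determinant $-q$, so the quadratic relation holds. It implies that $D=S_+S_-S_+-S_-S_+S_-$ satisfies $DS_\pm=(q-1-S_\mp)D$. Hence $\ker D$ is stable under $S_\pm$. Now
\begin{gather*}
u'\overset{S_-}{\longmapsto}-bTu\overset{S_+}{\longmapsto}bTu'\overset{S_-}{\longmapsto}-ab\,u,\\
u'\overset{S_+}{\longmapsto}-aT^{-1}u\overset{S_-}{\longmapsto}aT^{-1}u'\overset{S_+}{\longmapsto}-ab\,u.
\end{gather*}
So $D$ kills $u'$, and therefore all the displayed vectors. They include a non-zero multiple of each basis vector, so $D=0$.

(ii), (iii) Lift $(a,b)$ so that $ab=q$, as follows. In (ii), lift the non-zero entry, if there is one, to a unit and solve for the other; otherwise take $a=b=\sqrt q$. In (iii), take $(-qy,-1/y)$ or $(-y,-q/y)$, so that $a+(1+q)y+by^2=0$. Put $S=q-C$, where
$$Cu=(1+q)u,\qquad CTu=au,\qquad CT^{-1}u=bu.$$
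In (iii) this is compatible with $Tu+yu+y^2T^{-1}u=0$. As $C$ has image $Ou$, we have $C^2=(1+q)C$ and $CC_\pm C=abC=qC$. By conjugation $C_-CC_-=qC_-$, so \eqref{C} holds.
\end{proof}

\heading{Simplicity of the reductions}

Given $(z,a,b)$, put
$$a^*=zb^2-a,\qquad b^*=a^2/z-b.$$

\begin{prop}\mbox{}
\begin{itemize}
\item[(i)] If $a^*b^*\neq0$, then $V(z,a,b)$ is simple of type $e$, with parameter $(z,a,b)$.
\item[(ii)] Let $(a,b)$ be $(0,0)$, or else $(0,-1/y)$ or $(-y,0)$ with $y^3\neq z$. Then $U(z,a,b)$ is simple of type $\pi$, with parameter $(z,a,b)$. Its twist $U(z,a,b)^\iota$ is simple of type $e$, with parameter $(z,a^*,b^*)$.
\item[(iii)] $U'(y,a,b)$ is simple of type $\pi$, with parameter $(y^3,a,b)$.
\end{itemize}
\end{prop}

\begin{proof}
Each of $V$, $U$, $U'$ is generated by $u$. In each case let $N$ be a proper submodule, so that $u\notin N$.

(i) We have $\pi_\pm u=u$, so $eu=u$. Applying \eqref{two} to $u$ gives $Au=au$ and $Bu=bu$. By Proposition 1, $eV=ku$, and so $eN=0$. An element of $\pi N$ has the form $m=rT^{-1}u+su'+tTu$. By \eqref{one} and \eqref{three}, the equations $em=eTm=eT^{-1}m=0$ read
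$$br+abs+at=0,\qquad r+as+zbt=0,\qquad (a/z)r+bs+t=0.$$
Subtract the first from $b$ times the second, and from $a$ times the third. This gives $a^*t=b^*r=0$. Thus $r=t=0$, and $s=0$ because $(a,b)\neq(0,0)$. So $\pi N=0$.

If $N\neq0$, it contains an eigenvector $m=\sum_{i=-1}^1\lambda^{-i}T^i(ru+su')$ of $T$, with $\lambda^3=z$. Then
$$0=\pi m=(r+s)u'+\lambda^{-1}(r+sa/\lambda)Tu+\lambda(r+sb\lambda)T^{-1}u.$$
This forces $s=-r\neq0$, $a=\lambda$ and $b=1/\lambda$, whence $a^*=0$, a contradiction.

(ii), (iii) The image of $\pi$ is $ku$, so $\pi N=0$. Also $\pi\pi_\pm\pi=ab\,\pi=0$, so $e$ acts by $0$. In $U'$ the kernel of $\pi$ is the line $kTu$ or $kT^{-1}u$, which is not stable under $T$. In $U$ the eigenvectors of $T$ are the multiples of $\lambda T^{-1}u+u+\lambda^{-1}Tu$ with $\lambda^3=z$, and $\pi$ sends this vector to $(b\lambda+1+a/\lambda)u\neq0$. In both cases $N=0$, and the parameter is read from the definition.

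On $U^\iota$, the idempotent $e$ acts as $f=\iota(e)$ acts on $U$. Since $f\pi_\pm=0$ and $\pi_\pm T^{\pm1}u=T^{\pm1}u$, the element $f$ kills $T^{\pm1}u$, and hence $T^{\pm2}u$. Since $eu=0$,
$$fu=(1-\pi_+-\pi_-+\pi_+\pi_-+\pi_-\pi_+)u=u+b^*Tu+a^*T^{-1}u\neq0.$$
It follows that $fTfu=a^*fu$ and $fT^{-1}fu=b^*fu$.
\end{proof}

\heading{List of modules}

We recall the definitions of the thirteen families of [Oll1] and match them with the modules above. Here $z,y,y'\in k^*$.

\begin{itemize}
\item The characters $M_1(0,y)$ and $M_1(-1,y)$ send $T$ to $y$, and $S$ to $0$ and $-1$ respectively. They are reductions of lattices of rank $1$, with $S=q$ and $S=-1$. The first family consists of all the simple modules killed by $\pi$. The character $M_1(-1,y)$ has type $e$ and parameter $(y^3,y,1/y)$.

\item In dimension $2$ the basis is $w,Tw$, with $T^2w=-y^2w-yTw$. In $M_2(y)$ one has $Sw=-w$, $STw=0$; this is $U'(y,0,-1/y)$ with $u=w$. In $\tilde M_2(y)$ one has $Sw=0$, $STw=-Tw$; this is $U'(y,-y,0)$ with $u=Tw$.

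\item In dimension $3$ the basis is $v,Tv,T^2v$, with $T^3=z$, and one assumes $y^3\neq z$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc|c|l}
 & Sv & STv & ST^2v & u & \text{isomorphic to}\\ \hline
P_3(z) & 0&0&-T^2v & T^2v & U(z,0,0)\\
M_3(z,y) & 0&y^{-1}T^2v&-T^2v & T^2v & U(z,0,-1/y)\\
\tilde N_3(z,y) & 0&0&yTv-T^2v & T^2v-yTv & U(z,-y,0)\\ \hline
\tilde P_3(z) & -v&0&-T^2v & Tv & U(z,0,0)^\iota\\
\tilde M_3(z,y) & -v&-y^{-1}T^2v&-T^2v & Tv-y^{-1}T^2v & U(z,0,-1/y)^\iota\\
N_3(z,y) & -v&0&-yTv-T^2v & Tv & U(z,-y,0)^\iota
\end{array}$$
Since $T-y$ is invertible, $T^{-1}u,u,Tu$ is a basis in every row. The last column is found by applying to this basis $-S$ in the first three rows, and $1+S$ in the last three.

\item In dimension $6$ the basis is $T^iv,T^iw$ $(i=0,1,2)$, with $T^3=z$. The operator $S$ is $-1$ on $T^2v$, $w$ and $T^2w$, and
$$Sv=\alpha w,\qquad STv=\beta T^2w,\qquad STw=\gamma T^2v.$$
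In each case $\gamma\neq0$, and $u=Tw$, $u'=-\gamma T^2v$ satisfy the formulas defining $V(z,z\beta\gamma,\alpha\gamma)$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
 & (\alpha,\beta,\gamma) & \text{isomorphic to}\\ \hline
K_6(z,y,y') & (1,\,y/y',\,y'/z) & V(z,y,y'/z)\\
L_6(z,y) & (0,\,1,\,y/z) & V(z,y,0)\\
\tilde L_6(z,y) & (1,\,0,\,y/z) & V(z,0,y/z)
\end{array}$$
\end{itemize}

\noindent Now fix $z$. We run through the pairs $(a,b)$ allowed by Proposition 2, and use Proposition 4 to find for each a simple module with parameter $(z,a,b)$.

\medskip

\noindent\textbf{Type $e$, with $a^*b^*\neq0$.} The pairs $(y,0)$ and $(0,y/z)$ always satisfy this condition, and are realized by $L_6(z,y)$ and $\tilde L_6(z,y)$. For $(a,b)=(y,y'/z)$ we have $za^*=y'^2-zy$ and $zb^*=y^2-y'$. When both are non-zero, the pair is realized by $K_6(z,y,y')$.

\medskip

\noindent\textbf{Type $e$, with $a^*b^*=0$.} The pair $(0,0)$ is realized by $\tilde P_3(z)$. The other solutions of $a^*=0$ are the pairs $(z/y^2,1/y)$, and those of $b^*=0$ are the pairs $(y,y^2/z)$. Such a pair solves both equations exactly when $y^3=z$; it is then $(y,1/y)$, realized by $M_1(-1,y)$. For $y^3\neq z$, the two pairs are realized by $\tilde M_3(z,y)$ and $N_3(z,y)$ respectively.

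\medskip

\noindent\textbf{Type $\pi$, where $ab=0$.} The pair $(0,0)$ is realized by $P_3(z)$. The pairs $(0,-1/y)$ and $(-y,0)$ are realized by $M_3(z,y)$ and $\tilde N_3(z,y)$ if $y^3\neq z$, and by $M_2(y)$ and $\tilde M_2(y)$ if $y^3=z$.

\medskip

In each type, every possible parameter has occurred exactly once. By Proposition 2, these modules and the $M_1(0,y)$ are all the simple modules, without repetition. Each is the reduction of a lattice of rank $1$, of a lattice from Proposition 3, or of the twist of such a lattice by $\iota$. By the Remark, that lattice spans a simple $H_{\Qp}$-module. This proves the theorem. A central character did not have to be assumed.

\begin{theorem}[Ollivier]
Up to isomorphism, the simple $H_{\Fp}$-modules are exactly the following, where $z,y,y'\in\Fp^{\,*}$:
\begin{center}
$M_1(0,y)$, \ $M_1(-1,y)$, \ $M_2(y)$, \ $\tilde M_2(y)$, \ $P_3(z)$, \ $\tilde P_3(z)$, \ $L_6(z,y)$, \ $\tilde L_6(z,y)$;

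\smallskip
$M_3(z,y)$, \ $\tilde M_3(z,y)$, \ $N_3(z,y)$, \ $\tilde N_3(z,y)$ \ for $y^3\neq z$;

\smallskip
$K_6(z,y,y')$ \ for $y^2\neq y'$ and $y'^2\neq zy$.
\end{center}
They are pairwise non-isomorphic, and each is the reduction of an integral simple $H_{\Qp}$-module.
\end{theorem}

\heading{Bibliography}

\begin{description}

\item[{[Abe]}] Abe, N. Modulo $p$ parabolic induction of pro-$p$-Iwahori Hecke algebra. J. reine angew. Math. 749, 1--64, 2019. arXiv:1406.1003.

\item[{[GL]}] Graham, J.J., Lehrer, G.I. The representation theory of affine Temperley--Lieb algebras. Enseign. Math. 44, 173--218, 1998.

\item[{[GM]}] Guilhot, J., Miemietz, V. Affine cellularity of affine Hecke algebras of rank two. arXiv:1011.2010.

\item[{[GMS]}] Ganyushkin, O., Mazorchuk, V., Steinberg, B. On the irreducible representations of a finite semigroup. Proc. Amer. Math. Soc. 137, 3585--3592, 2009. arXiv:0712.2076.

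\item[{[Gre]}] Green, J.A. Polynomial representations of $GL_n$. Lecture Notes in Mathematics 830. Springer, 1980.

\item[{[Her]}] Herzig, F. A Satake isomorphism in characteristic $p$. Compos. Math. 147, 263--283, 2011.

\item[{[HN]}] He, X., Nie, S. Cocenters and representations of affine $0$-Hecke algebras. arXiv:1502.02184.

\item[{[KX]}] Koenig, S., Xi, C. Affine cellular algebras. Adv. Math. 229, 139--182, 2012.

\item[{[Oll1]}] Ollivier, R. Modules simples en caract\'eristique $p$ des alg\`ebres de Hecke affines de type $A_2$. arXiv:math/0212290, December 2002.

\item[{[Oll2]}] Ollivier, R. Modules simples en caract\'eristique $p$ de l'alg\`ebre de Hecke du pro-$p$-Iwahori de $GL_3(F)$. J. Algebra 304, 1--38, 2006.

\item[{[Rog]}] Rogawski, J.D. Representations of $GL(n)$ over a $p$-adic field with an Iwahori-fixed vector. Israel J. Math. 54, 242--256, 1986.

\item[{[Vig]}] Vign\'eras, M.-F. Alg\`ebres de Hecke affines g\'en\'eriques. Represent. Theory 10, 1--20, 2006.

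\end{description}

\end{document}
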